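\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathpazo,hyperref}
\usepackage[margin=1in]{geometry}

\def\bfC{{\bf C}}
\def\bfR{{\bf R}}
\def\bbK{\mathbb{K}}
\def\sF{\mathcal{F}}
\def\sG{\mathcal{G}}
\def\sI{\mathcal{I}}
\def\sO{\mathcal{O}}
\def\sP{\mathcal{P}}
\def\sS{\mathcal{S}}
\def\sVir{\mathcal{V}{\rm ir}}
\def\VVert{\mathbb{V}{\rm ert}}
\def\FFact{\mathbb{F}{\rm act}}
\def\Conf{{\rm Conf}}
\def\Sym{{\rm Sym}}
\def\Hom{{\rm Hom}}
\def\hot{\mathbin{\widehat{\otimes}}}
\def\tV{\widetilde{V}}
\def\ep{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Operator product expansions and factorization algebras\\ in every dimension}
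\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper extends the passage between vertex algebras and factorization algebras to field theories that need be neither holomorphic nor two-dimensional. We show that scale invariant systems of operator product expansions (OPEs) with discrete spectrum are the algebras of local operators of factorization algebras, and we identify the factorization algebras that arise.

Costello and Gwilliam \cite[Chapter 5]{CG1} attach a vertex algebra $\VVert(\sF)$ to a suitable holomorphic factorization algebra $\sF$ on $\bfC$. Williams \cite[Theorem 1.1]{W} proved that, for each $c\in\bfC$, the twisted envelope $\sVir_c$ of holomorphic vector fields yields the Virasoro vertex algebra ${\bf Vir}_c$. Nishinaka \cite{Ni} extended this to envelopes of Lie conformal algebras. Bruegmann \cite{Br1} showed that every ${\bf Z}$-graded vertex algebra comes from a factorization algebra of bornological vector spaces, with descent in the strict sense.

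Much less is known without holomorphy. Vicedo \cite{Vi} constructs prefactorization algebras for products of a chiral and an antichiral enveloping vertex algebra. Moriwaki \cite{Mo1} studies Kan extensions of conformally flat disk algebras, and OPEs are extracted from perturbative theories in \cite[Chapter 10]{CG2}. Nishinaka asks for a non-chiral version of $\VVert$. We know of no earlier factorization algebra, satisfying descent, for an interacting non-chiral conformal field theory such as the critical Ising model.

Our result uses three notions, defined in Sections \ref{secope} and \ref{secballs}. An {\em OPE algebra} is a cochain complex of local operators with asymptotically associative $n$-point products. A {\em scaling} prefactorization algebra is one with translation and dilation symmetry, in which a shrinking observable has an asymptotic expansion. It is {\em distributional} if its observables are polynomials in a set of local operators, smeared against distributions. Our factorization algebras take values in complexes of complete nuclear spaces, are multiplicative, and satisfy homotopy descent for all Weiss covers.

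\begin{theorem}\label{main}
Let $d\geq1$.
\begin{itemize}
\item[(1)] Every scaling prefactorization algebra $\sF$ on $\bfR^d$ determines an OPE algebra $\VVert(\sF)$.
\item[(2)] For every OPE algebra $V$ there is a distributional factorization algebra $\sF_V$ on $\bfR^d$, functorial in $V$, with a natural quasi-isomorphism of OPE algebras
\[
\VVert(\sF_V)\xrightarrow{\;\simeq\;}V .
\]
\item[(3)] After inverting quasi-isomorphisms, these functors are inverse equivalences between distributional factorization algebras and OPE algebras. On all scaling factorization algebras, $\VVert$ is not an equivalence.
\item[(4)] For $d=2$ and $V={\bf Vir}_c$, the factorization algebra $\sF_V$ is quasi-isomorphic to $\sVir_c$.
\end{itemize}
\end{theorem}

The proof of (4) does not use Williams's theorem and gives it as a corollary. Part (2) applies to every vertex algebra of countable dimension whose grading is bounded below, and to generalized free fields in any dimension. It also applies to the rational full conformal field theories of Huang and Kong \cite{HK}, among them the Ising model. We work only on flat space, and continuous spectrum is excluded. For vertex algebras our two finiteness conditions are those of \cite{CG1}; Bruegmann's strict construction does not need them.

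We define observables as the dual of the space of all correlation functions that obey the OPE. The main step, Proposition \ref{extend}, shows that for a suitable resolution of $V$ any such functions of fewer than $n$ points extend to $n$ points, uniquely up to functions flat along the diagonals. This is an extension theorem of Borel--Whitney type, and it takes the place of the complex analysis used in the chiral case.

Our axioms for OPEs are close to those of \cite{Ho,HK,Mo2}; the name OPE algebra is used for a different notion in \cite{Ros}. Nearest neighbor bounds like those of Lemma \ref{growth} appear as hypotheses in \cite{Ab}, and we organize them with Robinson's asymptotic numbers \cite{Rob}. Building observables from the $n$-point products of a vertex algebra is the method of \cite{Br1}, where it is credited to Henriques and Huang. The filtration by the number of points goes back to \cite{BD}.

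\subsection{Notation and conventions}
\begin{itemize}
\item Complexes are cohomologically graded over $\bfC$, and Koszul signs are implicit. We write $\bfC[T]=\bfC[T_1,\ldots,T_d]$. The letter $N$ denotes a nonnegative integer.

\item The open unit ball is $B\subset\bfR^d$. The group $G$ is generated by the translations $\tau_y$ and dilations $\delta_t$, $t>0$.

\item For a configuration $x\in\Conf_n(U)$ of distinct points in an open set $U$, put
\[
\rho_i=\min\big(1,\min_{j\neq i}|x_i-x_j|\big),\qquad \rho=\min(1,\rho_1,\ldots,\rho_n).
\]
Estimates $O(-)$ are uniform while the points stay in a compact subset of $U$. A function is {\em tempered} if it is $O(\rho^{-K})$ for some $K$. The space $\sI(U^n)\subset C^\infty(U^n)$ consists of the functions vanishing to infinite order on all diagonals.

\item A DFN space is the strong dual $X'$ of a nuclear Fr\'echet space $X$. We use the following standard facts \cite{Tr,Se,RD}. Both classes are reflexive and obey the closed graph, open mapping and Banach--Steinhaus theorems. Duality preserves the completed tensor product $\hot$, and a map of complexes is a quasi-isomorphism if and only if its transpose is. Among Fr\'echet spaces, nuclearity passes to closed subspaces, extensions and countable limits, and $\hot$ is exact on nuclear ones.

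\item Our Fr\'echet spaces consist of functions, and evaluations are continuous. Linear maps between them given by pointwise formulas are therefore continuous, by the closed graph theorem.
\end{itemize}

\section{OPE algebras on $\bfR^d$}\label{secope}

In this section we define the objects to be compared and prove the estimates used in the rest of the paper.

\subsection{States and expansions}\label{secstates}

Let $V$ be a complex of countable dimension with a nonzero cocycle $1$ of degree zero. Let $D,T_1,\ldots,T_d$ be chain maps that kill $1$ and satisfy $[T_i,T_j]=0$ and $[D,T_i]=T_i$. We assume that $V=\bigoplus_{\Delta\in\bfR}V_\Delta$ is the sum of the generalized eigenspaces of $D$, and that only finitely many {\em weights} $\Delta$ lie below any given bound. Write $p_\Delta$ and $p_{\leq N}$ for the projections, and $|a|=\Delta$ for $a\in V_\Delta$. Fix $\kappa>0$ such that all weights exceed $-\kappa$.

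Let $\sP(U)$ be the complex spanned by the {\em monomials}
\[
A=a_1(x_1)\cdots a_n(x_n),\qquad a_i\in V,\quad x\in\Conf_n(U).
\]
These are multilinear and graded symmetric, and a factor $1(x)$ may be omitted. We always take the $a_i$ homogeneous. Monomials with at most $n$ factors span $\sP_n(U)$. The group $G$ acts by $\tau_ya(x)=a(x+y)$ and $\delta_ta(x)=(t^Da)(tx)$. A linear functional $\omega$ on $\sP(U)$ is {\em smooth} if $\omega(A)$ is smooth in $x$, and differentiating in $x_i$ has the same effect as applying $T$ to $a_i$.

A {\em product} on $V$ is a chain map $\mu:\sP(\bfR^d)\to\prod_\Delta V_\Delta$ with
\[
\mu(a(0))=a,\qquad \mu\tau_y=e^{y\cdot T}\mu,\qquad \mu\delta_t=t^D\mu .
\]
We require that $p_\Delta\mu(A)$ stay in a finite-dimensional space as $x$ varies, and that the {\em matrix elements} $\phi p_\Delta\mu$, for $\phi\in V_\Delta^*$, be smooth. The weight $\Delta$ term of the OPE of $A$ about a point $y$ is
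\[
\pi_y^\Delta A=\big(p_\Delta\mu(\tau_{-y}A)\big)(y).
\]
A {\em cluster} is a pair $\sigma=(S,s)$ with $s\in S\subset\{1,\ldots,n\}$ and $|S|\geq2$. Write $A=A_SA_{S^c}$ and put
\[
\pi_\sigma^\Delta A=\pi_{x_s}^\Delta A_S\cdot A_{S^c},\qquad
r_\sigma=\max_{i\in S}|x_i-x_s|,\qquad
R_\sigma=\min\big(1,\min_{j\notin S}|x_j-x_s|\big),\qquad
q_\sigma=\frac{r_\sigma}{R_\sigma}.
\]
A superscript $\leq N$ denotes the sum over $\Delta\leq N$.

\begin{defn}\label{defope}
A {\em state} on $U$ is a smooth functional $\omega$ on $\sP(U)$ such that each $\omega(A)$ is tempered and, for all $a_i$, $\sigma$ and $\ep,m>0$, every sufficiently large $N$ satisfies
\[
\omega(A-\pi_\sigma^{\leq N}A)=O(\rho^m)\quad\text{on the set }\{q_\sigma\leq\rho^\ep\}.
\]
We call $(V,\mu)$ an {\em OPE algebra} if the matrix elements of $\mu$ are states on $\bfR^d$.
\end{defn}

Morphisms are chain maps preserving $1,D,T,\mu$. States form a complex $\sS(U)=\sS_V(U)$. A state {\em of order $n$} is a functional on $\sP_n(U)$ satisfying the same conditions for monomials with at most $n$ factors. These form a complex $\sS_n(U)$, and $\sS=\lim\sS_n$. We call $V$ {\em free} if $V=\bfC1\oplus(\bfC[T]\otimes E)$ as a $\bfC[T]$-module, for a subspace $E$ graded by degree and weight. The differential need not preserve $E$.

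\begin{example}
A commutative dg algebra on which $D$ and $T$ act by derivations is an OPE algebra, with $\mu(A)=\prod_ie^{x_i\cdot T}a_i$. Its matrix elements are polynomials, and their remainders vanish for large $N$.
\end{example}

\subsection{Statements about growth}

Choose $s$ with $\rho_s=\rho$, and form clusters from the $2,3,\ldots,n$ points nearest to $x_s$, counting $x_s$ itself. The product of their ratios $q_\sigma$ telescopes to $O(\rho)$. Hence, for $n\geq2$,
\begin{equation}\label{pigeon}
\min_\sigma q_\sigma=O\big(\rho^{1/(n-1)}\big).
\end{equation}

Fix a free ultrafilter on the natural numbers. Assertions about sequences are required only for a set of indices in the ultrafilter. A {\em scale} is a sequence $\lambda_k\to+\infty$. Given a scale and a sequence $u$ in a finite-dimensional vector space, set
\[
\|u\|=\lim|u_k|^{1/\lambda_k}\in[0,\infty],
\]
the limit being along the ultrafilter. This does not depend on the norm. On complex sequences with $\|u\|<\infty$ it is multiplicative and ultrametric; let $\bbK$ be their Hausdorff completion. A series in $\bbK$ whose terms tend to zero converges and may be rearranged.

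We return to ordinary estimates as follows. Let $f$, $g>0$ and $0<\eta\leq1$ be functions on a set, with $f/g$ bounded wherever $\eta$ is bounded away from zero.
\begin{itemize}
\item[(T)] If $\|f/g\|\leq1$ along every sequence with $\eta\to0$, for the scale $-\log\eta$, then $f=O(g\eta^{-\ep})$ for all $\ep>0$.
\end{itemize}
Indeed, a sequence violating the conclusion has $\eta\to0$ and $\|f/g\|\geq e^\ep$.

A {\em moving configuration} is a scale together with a sequence of configurations in a compact subset of $U$, such that $\|\rho\|>0$. A cluster is {\em tight} if $\|q_\sigma\|<1$. Tight clusters are balls for the ultrametric $\|x_i-x_j\|$, so any two are nested or disjoint. By \eqref{pigeon}, one exists whenever $\|\rho\|<1$. For a monomial at a moving configuration put
\[
\nu(A)=\prod_i\|\rho_i\|^{-|a_i|-\kappa}.
\]
We write $\nu(X)\leq b$ if $X$ is a finite sum $\sum c_jA_j$, with sequences $c_j$ as coefficients and $\|c_j\|\nu(A_j)\leq b$.

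\begin{lemma}\label{growth}
Let $V$ be an OPE algebra. For a smooth functional $\omega$ the following are equivalent.
\begin{itemize}
\item[(a)] It is a state.
\item[(b)] It is tempered, and $\omega(A)=\sum_\Delta\omega(\pi^\Delta_\sigma A)$ in $\bbK$ for every tight cluster of every moving configuration.
\item[(c)] With $K=1+\sum_i(|a_i|+\kappa)$, we have $\omega(A)=O(\rho^{-K})$ and $\omega(A-\pi_\sigma^{\leq N}A)=O(q_\sigma^{N+\kappa}\rho^{-K})$ for all $\sigma$ and $N$.
\end{itemize}
Moreover, for every state, moving configuration and cluster,
\begin{equation}\label{bounds}
\|\omega(A)\|\leq\nu(A),\qquad
\nu(\pi_\sigma^\Delta A)\leq\|q_\sigma\|^{\Delta+\kappa}\nu(A),\qquad
\|\omega(A-\pi_\sigma^{\leq N}A)\|\leq\|q_\sigma\|^{N+\kappa}\nu(A).
\end{equation}
The same holds for states of order $n$.
\end{lemma}

\begin{proof}
Clearly (c) implies (a). A tight cluster has $0<\|\rho\|\leq\|q_\sigma\|<1$, so $q_\sigma\leq\rho^\ep$ for some $\ep>0$. Thus (a) implies (b). We assume (b) and prove \eqref{bounds}, which gives (c) by (T) with $\eta=\rho$.

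Put $r=r_\sigma$ and $x_i'=(x_i-x_s)/r$ for $i\in S$. Then $|x_i'|\leq1$, $\rho_i(x')\geq\rho_i(x)/r$, and
\[
p_\Delta\mu(\tau_{-x_s}A_S)=r^Dp_\Delta\mu\Big(\prod_{i\in S}(r^{-D}a_i)(x_i')\Big).
\]
Jordan blocks of $D$ are harmless, since $\|\log r\|\leq1$. Suppose that the first inequality holds for the matrix elements of $\mu$ at $x'$. Then the displayed vector has size at most
\[
\|r\|^{\Delta+\kappa|S|}\prod_{i\in S}\|\rho_i\|^{-|a_i|-\kappa}.
\]
In $\pi_\sigma^\Delta A$ the new factor contributes $\|R_\sigma\|^{-\Delta-\kappa}$ to $\nu$, and the remaining $\rho_j$ do not decrease. As $\|r\|\leq1$, the second inequality follows for this cluster.

Now we prove the first inequality by induction on the number of factors. If $\|\rho\|=1$ it follows from temperedness. Otherwise take $s$ with $\|\rho_s\|=\|\rho\|$, and let $S=\{i:\|x_i-x_s\|\leq\|\rho\|\}$. This cluster is tight and has $\|\rho(x')\|=1$, so the second inequality holds for it. By induction each term of the series in (b) has size at most $\nu(A)$, and hence so does the sum.

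In particular the first inequality holds for matrix elements, so the second holds for all clusters. For the third, bound the tail of the series in (b) if $\|q_\sigma\|<1$. If $\|q_\sigma\|\geq1$, bound separately $\omega(A)$ and the finitely many terms with $\Delta\leq N$.
\end{proof}

The proof used only condition (b) for the matrix elements of $\mu$. So (b) can also be used to verify that a product is an OPE algebra.

The best constants in (c) give countably many seminorms, as the $a_i$ run over a basis and the compact sets over an exhaustion. They make $\sS_n(U)$ and $\sS(U)$ Fr\'echet spaces. Indeed, a Cauchy sequence converges locally uniformly on configuration spaces with all derivatives, and the limit obeys the same bounds.

\begin{lemma}\label{base}
Let $\omega$ be a state of order $n$, and $AA'$ a monomial at a moving configuration. Suppose that $A$ is nonempty and $A'$ has fewer than $n$ factors. Let $y$ be a sequence of points, and let $R$ be the minimum of $1$ and the distances from $y$ to the points of $A'$. If $\|x_i-y\|<\|R\|$ for all points $x_i$ of $A$, then
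\[
\sum_\Delta\omega(\pi_y^\Delta A\cdot A')
\]
converges to a sum independent of $y$. If $AA'$ has at most $n$ factors, the sum is $\omega(AA')$.
\end{lemma}

\begin{proof}
We compare $y$ with a point $x_1$ of $A$. For homogeneous $b\in V$, Taylor's formula gives
\[
\omega(b(x_1)A')=\sum_{j\geq0}\frac1{j!}\,\omega\Big(\big(((x_1-y)\cdot T)^jb\big)(y)A'\Big)\quad\text{in }\bbK .
\]
Indeed, \eqref{bounds}, applied on the segment from $y$ to $x_1$, bounds the $j$th term and the $j$th remainder by $\|(x_1-y)/R\|^j\nu(b(x_1)A')$. Apply this to each $\pi_{x_1}^\Delta A$. By \eqref{bounds} the terms of the resulting double series tend to zero. Collect them by total weight and use $\mu\tau_{-y}=e^{(x_1-y)\cdot T}\mu\tau_{-x_1}$. This proves the first claim. The second is Lemma \ref{growth}(b) for $y=x_1$, or is trivial if $A$ has one factor.
\end{proof}

\subsection{Factorization algebras}

Prefactorization algebras \cite{CG1} are unital and take values in complexes of DFN spaces, with continuous structure maps. A cover of $U$ is {\em Weiss} if every finite subset of $U$ lies in one of its members. A {\em factorization algebra} must satisfy two further conditions. It is multiplicative, meaning that $\sF(U)\hot\sF(U')\cong\sF(U\sqcup U')$. Also, for each Weiss cover of $U$, the total \v{C}ech complex maps quasi-isomorphically to $\sF(U)$.

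\begin{defn}
A {\em scaling} prefactorization algebra on $\bfR^d$ is a $G$-equivariant one, with nonzero unit in $\sF(B)$, that has the following properties.
\begin{itemize}
\item[(S1)] For $u\in\sF(U)$, the map $g\mapsto gu\in\sF(U')$ is smooth on the interior of $\{g:gU\subset U'\}$.
\item[(S2)] There is a subcomplex $V\subset\sF(B)$ of countable dimension on which $\delta_t=t^D$ for $0<t\leq1$, where $D$ has weight spaces as in Section \ref{secstates}. There are chain maps $p_\Delta:\sF(B)\to V_\Delta$, continuous for the finest locally convex topology on $V_\Delta$, such that
\[
\delta_t(u-p_{\leq N}u)=O(t^N),\qquad 0<t\leq1,
\]
for all $u\in\sF(B)$ and all $N$.
\end{itemize}
Morphisms are equivariant maps of prefactorization algebras.
\end{defn}

Expansions in the functions $t^\Delta\log^jt$ are unique. Hence $V_\Delta$ consists of all $u$ for which $t^{-\Delta}\delta_tu$ is a polynomial in $\log t$, and $p_\Delta$ is a projection determined by $\sF$. Both are natural for morphisms. We put $\VVert(\sF)=V$. This is the construction of \cite{CG1} with dilations in place of rotations, before passing to cohomology.

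\section{Balls: recovering the OPE}\label{secballs}

In this section we prove part (1) of Theorem \ref{main}, in the following form.

\begin{prop}\label{extract}
Let $\sF$ be a scaling prefactorization algebra. Then $V=\VVert(\sF)$ is naturally an OPE algebra. There are equivariant chain maps $\iota:\sP(U)\to\sF(U)$, compatible with products, such that $\ell\circ\iota$ is a state for every $\ell\in\sF(U)'$.
\end{prop}

For $u\in\sF(B)$, let $u[x,r]=\tau_x\delta_ru$, an observable on the ball of radius $r$ about $x$. We omit extension maps from the notation, so that $u[x,tr]=(\delta_tu)[x,r]$ for $t\leq1$. Limits in this section are ordinary limits.

\begin{lemma}\label{bounded}
Consider sequences of configurations $x$ in a compact subset of $U$, of radii $r_i$ with $r_i/\rho_i\to0$, and of elements $u_i$ in a bounded subset of $\sF(B)$. Then the sequence
\[
(r_1\cdots r_n)^\kappa\,u_1[x_1,r_1]\cdots u_n[x_n,r_n],
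\]
which is eventually defined, is bounded in $\sF(U)$.
\end{lemma}

\begin{proof}
It suffices to find a bounded subsequence of each subsequence, so assume that $x$ converges in $U^n$. By (S2) and Banach--Steinhaus, the operators $t^\kappa\delta_t$ are equicontinuous. For $n=1$, write $u[x,r]=(\delta_{r/c}u)[x,c]$ with $c$ small and fixed, and use (S1) and Banach--Steinhaus again.

Let $n\geq2$. If the limit contains at least two distinct points, choose disjoint balls about its points. The claim follows by induction and continuity of the product for these balls. Otherwise $r=2\max_i|x_i-x_1|$ tends to zero, and the product is $w[x_1,r]$ with
\[
w=\prod_iu_i\big[(x_i-x_1)/r,\,r_i/r\big].
\]
These rescaled points do not all collide, so $\prod_i(r_i/r)^\kappa\,w$ is bounded by the previous case. Now apply the case $n=1$ and use $r^{n\kappa}\leq r^\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extract}]
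For $a\in V$, the observable $(r^{-D}a)[x,r]$ is independent of small $r$. Call it $\iota(a(x))$, and extend $\iota$ using the factorization product. It is equivariant, and smooth in the points by (S1). Let $T_ja$ be the $j$th derivative of $\iota(a(x))$ at $x=0$. Then $\delta_tT_ja=tT_jt^Da$, so $T_j$ preserves $V$ and $[D,T_j]=T_j$. By translation, $T_j$ computes derivatives at every point, and so the $T_j$ commute.

Lemma \ref{bounded} with $r_i=\rho^2$ shows that $\iota(A)$ is tempered. Define $p_\Delta\mu=p_\Delta\iota$ on $\sP(B)$. Since $p_\Delta\delta_t=t^Dp_\Delta$, this extends to $\sP(\bfR^d)$ by scale covariance. A bounded subset of $V_\Delta$ spans a finite-dimensional space, which gives the finiteness condition on $\mu$. For $A\in\sP(B/2)$ and $|y|<1/2$,
\[
\delta_t\iota(\tau_yA)=\tau_{ty}\delta_t\iota(A)=\iota\big((t^Dp_{\leq N}\mu(A))(ty)\big)+O(t^N).
\]
Taylor expansion in $ty$ and comparison with (S2) give $\mu\tau_y=e^{y\cdot T}\mu$. Thus $\mu$ is a product.

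It remains to estimate remainders. It suffices to do so along sequences with $\rho\to0$ and $q\leq\rho^\ep$, where we drop the subscript $\sigma$. We have $\iota(A_S)=w[x_s,2r]$, where $w=\iota(\delta_{1/2r}\tau_{-x_s}A_S)$ is tempered in $\sF(B)$. Hence
\[
\iota(A_S-\pi_{x_s}^{\leq N}A_S)=\big(\delta_{2\sqrt q}(w-p_{\leq N}w)\big)\big[x_s,\sqrt{rR}\big].
\]
Apply (S2), and then Lemma \ref{bounded} with radius $\sqrt{rR}\geq\rho$ at $x_s$ and radius $\rho^2$ at the points outside $S$. This gives
\[
\iota(A-\pi_\sigma^{\leq N}A)=O(q^{N/2}\rho^{-K})
\]
with $K$ independent of $N$. So each $\ell\circ\iota$ is a state. In particular the matrix elements of $\mu$ are states on $B$, and by scaling on $\bfR^d$.
\end{proof}

\begin{defn}
Let $\sF_n(U)$ be the closure of $\iota\sP_n(U)$. A scaling prefactorization algebra is {\em distributional} if $\sF(U)=\bigcup_n\sF_n(U)$ for all $U$, and there is a subspace $E\subset\VVert(\sF)$, graded by degree and weight, with the following property. For all $n\geq0$ and $U$, the rule $e_1\otimes\cdots\otimes e_n\otimes{\rm ev}_x\mapsto\iota(e_1(x_1)\cdots e_n(x_n))$ extends to a topological isomorphism
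\begin{equation}\label{graded}
\big(E^{\otimes n}\otimes\sI(U^n)'\big)_{\Sigma_n}\cong\sF_n(U)/\sF_{n-1}(U).
\end{equation}
\end{defn}

Here $\sI(U^n)'$ is the space of compactly supported distributions modulo those supported on the diagonals. Contact terms are accounted for by composite operators, in lower filtration.

\section{The factorization algebra structure}

In this section we prove parts (2) and (3) of Theorem \ref{main}.

\subsection{Extending states}

\begin{prop}\label{extend}
Let $V$ be a free OPE algebra with generators $E$, and put $\sG_n(U)=\Hom(E^{\otimes n},\sI(U^n))^{\Sigma_n}$. For every open $U$ there is an exact sequence
\[
0\to\sG_n(U)\to\sS_n(U)\to\sS_{n-1}(U)\to0 .
\]
\end{prop}

\begin{proof}
For $n\leq1$ there are no clusters and the claim is immediate. Let $n\geq2$. If a state of order $n$ vanishes on $\sP_{n-1}(U)$, then all its expansions vanish. By \eqref{pigeon} its $n$-point functions, and hence their derivatives, are $O(\rho^m)$ for all $m$. So they lie in $\sI(U^n)$. Conversely, each element of $\sG_n(U)$ defines such a state. It remains to extend a given state $\omega$ of order $n-1$.

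\smallskip\noindent{\bf Compatibility.} Let $A$ have $n$ factors and lie at a moving configuration with $\|\rho\|<1$. For a tight cluster $\sigma$, the series
\[
\widehat\omega(A)=\sum_\Delta\omega(\pi_\sigma^\Delta A)
\]
converges by \eqref{bounds}, and its tail after weight $N$ has size at most $\|q_\sigma\|^N\nu(A)$. We claim that a second tight cluster $\sigma'=(S',s')$ gives the same sum. By Lemma \ref{base} we may choose the base points freely.

Suppose that $S$ and $S'$ are disjoint. Expanding each term in the other cluster turns both sums into $\sum_{\Delta,\Delta'}\omega(\pi_{\sigma'}^{\Delta'}\pi_\sigma^\Delta A)$. The order of summation does not matter, because \eqref{bounds} bounds the terms by $\|q_\sigma\|^{\Delta+\kappa}\|q_{\sigma'}\|^{\Delta'+\kappa}\nu(A)$.

Suppose that $S\subsetneq S'$, and take $s'=s$. Expand each $\omega(\pi_\sigma^\Delta A)$ in what remains of $S'$. The same bound holds, so we may sum over $\Delta$ first. By \eqref{bounds} for the matrix elements of $\mu$, the vectors
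\[
b_N=p_{\Delta'}\mu\big(\tau_{-x_s}(A_{S'}-\pi_\sigma^{\leq N}A_{S'})\big)
\]
satisfy $\|b_N\|\to0$. Also $\|\omega(b_N(x_s)A_{(S')^c})\|\leq C\|b_N\|$ with $C$ independent of $N$. So the sum over $\Delta$ is $\omega(\pi_{\sigma'}^{\Delta'}A)$, which proves the claim.

\smallskip\noindent{\bf Gluing.} Let $\psi\geq0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function
\[
Q_\sigma=\Big(\sum_{i\in S}|x_i-x_s|^2\Big)\Big(1+\sum_{j\notin S}|x_j-x_s|^{-2}\Big)
\]
is comparable to $q_\sigma^2$. The functions $\prod_{\sigma'}\psi(Q_\sigma/Q_{\sigma'})$ have sum at least $1$; normalize them to a partition of unity $\chi_\sigma$ on $\Conf_n(U)$. All derivatives of $\chi_\sigma$ are tempered. By \eqref{pigeon}, $q_\sigma=O(\rho^{1/n})$ on its support.

Fix $a=a_1\otimes\cdots\otimes a_n$. Put $f_\sigma^N(a)=\omega(\pi_\sigma^{\leq N}A)$ and $f^N=\sum_\sigma\chi_\sigma f^N_\sigma(a)$. Let $T^{(i)}$ act on the $i$th factor, and let $T_S=\sum_{i\in S}T^{(i)}$. For $i\neq s$ we have $\partial_{x_i}f_\sigma^N(a)=f_\sigma^N(T^{(i)}a)$. From $Tp_{\leq N}=p_{\leq N+1}T$ we get
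\[
\partial_{x_s}f_\sigma^N(a)=f_\sigma^N(T^{(s)}a)+f_\sigma^{N+1}(T_Sa)-f_\sigma^N(T_Sa).
\]
For a multi-index $\alpha$ on $U^n$, let $T^\alpha A$ be the corresponding derivative of the monomial. Iterating these formulas, the tail bound gives
\[
\|\partial^\alpha f_\sigma^N(a)-\widehat\omega(T^\alpha A)\|\leq\|q_\sigma\|^N\|\rho\|^{-|\alpha|}\nu(A)
\]
for tight $\sigma$. Since $\widehat\omega$ is independent of $\sigma$ and $\sum\chi_\sigma=1$, Leibniz's rule yields
\begin{equation}\label{glue}
\|\partial^\alpha f^N-\widehat\omega(T^\alpha A)\|\leq\|\rho\|^{N/n-K_\alpha}\qquad\text{whenever }\|\rho\|<1 .
\end{equation}
Here $K_\alpha$ does not depend on $N$ or on the moving configuration. We allow it to increase below.

\smallskip\noindent{\bf Summation.} By \eqref{glue} and (T), the derivatives of $f^N$ are tempered and
\[
\partial^\alpha(f^{N+1}-f^N)=O(\rho^{N/n-K_\alpha}).
\]
Let $\psi_N=\psi\big(\ep_N^{-1}\prod_{i<j}|x_i-x_j|^2\big)$. Its derivatives are tempered uniformly in $\ep_N$, and $\rho^{n(n-1)}\leq2\ep_N$ on its support. Giving up one power of $\rho$, we can therefore choose $\ep_N\to0$ so that
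\[
\big|\partial^\alpha\big(\psi_N(f^{N+1}-f^N)\big)\big|\leq2^{-N}\rho^{N/n-K_\alpha}
\]
for $|\alpha|\leq N$, on the $N$th set of a compact exhaustion. The sum $f=f^0+\sum_N\psi_N(f^{N+1}-f^N)$ is locally finite on $\Conf_n(U)$. Each $\psi_N$ equals $1$ near the diagonals, so $\partial^\alpha(f-f^N)=O(\rho^{N/n-K_\alpha})$ for all $N$. Thus $\partial^\alpha f$ is tempered, and by \eqref{glue}
\begin{equation}\label{solved}
\partial^\alpha f=\widehat\omega(T^\alpha A)\quad\text{in $\bbK$ whenever }\|\rho\|<1 .
\end{equation}

Do this for a basis of $E^{\otimes n}$ and average over $\Sigma_n$. This preserves \eqref{solved}, since $\widehat\omega$ is symmetric. As $V$ is free, the rule $\omega(T^\alpha A)=\partial^\alpha f$ extends $\omega$ to a smooth tempered functional on $\sP_n(U)$. Condition (b) of Lemma \ref{growth} holds by \eqref{solved} when all $n$ factors lie in $\bfC[T]\otimes E$. When a factor is $1$, delete it and use Lemma \ref{base}.
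\end{proof}

\subsection{From OPE to factorization}

\begin{lemma}\label{resolve}
For each OPE algebra $V$ there is a free OPE algebra $\tV$, functorial in $V$, with a natural surjective quasi-isomorphism $\tV\to V$.
\end{lemma}

\begin{proof}
Let $\varepsilon:M\to\bfC$ be the Koszul resolution, so that $M=\bfC[T]\otimes\Lambda[\theta_1,\ldots,\theta_d]$, where ${\rm d}\theta_i=T_i$ and $\theta_i$ has weight $1$. For $m\in M$ write $\bar m$ for its copy in $M[1]$. Consider the commutative OPE algebra
\[
Z=\Sym(M\oplus M[1]),\qquad {\rm d}\bar m=m-\varepsilon(m)-\overline{{\rm d}m}.
\]
In the generators $m-\varepsilon(m)$ and $\bar m$ it is the symmetric algebra of an acyclic complex. Killing these generators gives a quasi-isomorphism of OPE algebras $Z\to\bfC$. The ideal $I$ generated by $M$ is stable under ${\rm d}$, $D$ and $T$. The quotient $Z/I$ is acyclic, since its unit is exact.

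The product $\mu_V\otimes\mu_Z$ makes $V\otimes Z$ an OPE algebra. Indeed, the series in Lemma \ref{growth}(b) is obtained by multiplying the series for $V$ by the finite sum for $Z$. Define the subalgebra
\[
\tV=V\otimes I+1\otimes Z .
\]
Since $\tV/(V\otimes I)=Z/I$ is acyclic and $I\to\bfC$ is a surjective quasi-isomorphism, so is $\tV\to V$.

As a $\bfC[T]$-module, $\tV$ is the sum of $\bfC1$, the $\Sym^j(M[1])$ with $j\geq1$, and the $V\otimes\Sym^i(M)\otimes\Sym^j(M[1])$ with $i\geq1$. Each summand other than $\bfC1$ is a retract of a module $X\otimes\bfC[T]$ with diagonal action, and such a module is free. A graded projective $\bfC[T]$-module with weights bounded below is free on homogeneous generators.
\end{proof}

\begin{prop}\label{mult}
For every OPE algebra, $\sS(U)$ is nuclear. For disjoint $U,U'$, the product of states is an isomorphism $\sS(U)\hot\sS(U')\cong\sS(U\sqcup U')$.
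\end{prop}

\begin{proof}
Suppose first that $V$ is free. Nuclearity follows from Proposition \ref{extend}. A tight cluster in $U\sqcup U'$ lies in just one of the two sets, so a product of states is a state by Lemma \ref{growth}(b). The map is injective, since evaluations at monomials span dense subspaces of the duals.

Let $J_i(U)$ be the space of states vanishing on $\sP_{i-1}(U)$. By Proposition \ref{extend} it surjects onto $\sG_i(U)$, with kernel $J_{i+1}(U)$. The kernel theorem and exactness of $\hot$ give
\[
\sG_n(U\sqcup U')=\bigoplus_{i+j=n}\sG_i(U)\hot\sG_j(U').
\]
So any element of $J_n(U\sqcup U')$ comes, modulo $J_{n+1}$, from some $w_n\in\sum_{i+j=n}J_i(U)\hot J_j(U')$. Starting with any state, choose $w_0,w_1,\ldots$ successively. The series $\sum w_n$ converges, since each defining seminorm vanishes on $J_i$ for large $i$. This proves surjectivity.

In general, $\sS_V(U)$ is the closed subspace of $\sS_{\tV}(U)$ annihilating the kernel of $\sP_{\tV}(U)\to\sP_V(U)$. Hence it is nuclear. By exactness of $\hot$, both sides of the asserted isomorphism are the subspace of $\sS_{\tV}(U)\hot\sS_{\tV}(U')$ annihilating this kernel in each variable.
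\end{proof}

We now define
\[
\FFact(V)(U)=\sS_V(U)',\qquad\qquad\sF_V=\FFact(\tV).
\]
The structure maps are the transposes of $\sS(U)\to\sS(\sqcup_iU_i)\cong\widehat\bigotimes_i\sS(U_i)$. By reflexivity, $\sP(U)$ has dense image in $\FFact(V)(U)$. The structure maps extend the multiplication of monomials, so $\FFact(V)$ is a multiplicative prefactorization algebra.

\subsection{Verifying the axioms}

\begin{prop}\label{axioms}
For every OPE algebra $V$, the prefactorization algebra $\FFact(V)$ is scaling, and $\VVert(\FFact(V))=V$.
\end{prop}

\begin{proof}
Elements $g\in G$ commute with $\pi_\sigma^\Delta$, and they change $\rho$ and $q_\sigma$ by factors that are locally bounded in $g$. Thus $g^*\omega$ is a locally bounded family of states. Differentiating this covariance shows that ${\rm Lie}(G)$, acting on monomials, commutes with the full expansion $\sum_\Delta\pi_\sigma^\Delta$ and shifts its terms by at most one weight. So it preserves states, by Lemma \ref{growth}(b). Every pointwise derivative of $g\mapsto g^*\omega$ is therefore a locally bounded family of states. By Taylor's formula this map is smooth into $\sS(U)$. Dually, the maps in (S1) are weakly smooth, and hence smooth by completeness.

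Embed $V$ in $\sS(B)'$ by evaluation at $a(0)$. Let $p_\Delta$ be the transpose of the map $V_\Delta^*\to\sS(B)$ given by matrix elements. For a state $\omega$ on $B$, put
\[
\omega'=\omega-\omega\circ\pi_0^{\leq N},\qquad\omega_t=\omega'\circ\delta_t .
\]
The subtracted term is a sum of matrix elements, so $\omega'$ is a state. It kills $a(0)$ whenever $|a|\leq N$. Since weakly bounded sets are bounded, (S2) will follow if $t^{-N}\omega_t$ is bounded in $\sS(B)$.

Choose a real $N'>N$ with no weight in the interval $(N,N')$. Take a moving configuration and a sequence $0<t\leq1$ with $\|t\|>0$. We claim that
\begin{equation}\label{decay}
\|\omega_t(A)\|\leq\|t\|^{N'}\nu(A).
\end{equation}
For $\|t\|=1$ this is \eqref{bounds}. For $\|t\|<1$, Lemma \ref{base} with $y=0$ gives
\[
\omega_t(A)=\sum_{\Delta\geq N'}\omega'\big((t^Dp_\Delta\mu(A))(0)\big),
\]
and we use $\|p_\Delta\mu(A)\|\leq\nu(A)$. Next, $q_\sigma(tx)\leq q_\sigma(x)$, so $\omega_t$ satisfies the identity of Lemma \ref{growth}(b). The last paragraph of that proof, with \eqref{decay} in place of the first inequality, gives
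\[
\|\omega_t(A-\pi_\sigma^{\leq m}A)\|\leq\|t\|^{N'}\|q_\sigma\|^{m+\kappa}\nu(A)\qquad(m=0,1,\ldots).
\]
Apply (T) with $\eta=t\rho$ and $\ep=\min(1,N'-N)$. Every defining seminorm of $\omega_t$ is then $O(t^N)$, as required. Finally, the map $\iota$ of Proposition \ref{extract} is evaluation at monomials, so the extracted product is $\mu$.
\end{proof}

\subsection{An equivalence of categories}

\begin{theorem}\label{equiv}
The functor $\FFact$ is a fully faithful left adjoint of $\VVert$. It restricts to an equivalence between free OPE algebras and distributional prefactorization algebras, and the latter are all factorization algebras. A map of free OPE algebras is a quasi-isomorphism if and only if its image under $\FFact$ is one on every open set.
\end{theorem}

\begin{proof}
Given $\phi:V\to\VVert(\sF)$, Proposition \ref{extract} gives maps $\sF(U)'\to\sS_V(U)$. Their transposes extend $\iota\circ\phi$ from the dense image of $\sP_V(U)$. So they form the unique morphism $\FFact(V)\to\sF$ inducing $\phi$. The unit of this adjunction is an isomorphism by Proposition \ref{axioms}.

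If $V$ is free, Proposition \ref{extend} gives $\FFact(V)_n(U)=\sS_n(U)'$, and its transpose is \eqref{graded}. Conversely, let $\sF$ be distributional, with $V=\VVert(\sF)$. For $n=1$, \eqref{graded} embeds $V/\bfC1$ in $E\otimes C^\infty(B)'$. Elements of $V$ come from $\sF_1$ of arbitrarily small balls, so their images are supported at $0$. Every element supported at $0$ is reached from $E$ by applying $\bfC[T]$. Thus $V$ is free on $E$. The counit $\FFact(V)\to\sF$ is an isomorphism on the pieces \eqref{graded}, and hence an isomorphism.

For free $V$, the $n$th graded piece is, naturally in $V$ and $U$, the complex
\begin{equation}\label{piece}
\Big((V/\bfC1)^{\otimes n}\otimes_{\bfC[T]^{\otimes n}}\sI(U^n)'\Big)_{\Sigma_n}.
\end{equation}
It suffices to prove descent for these pieces, before taking coinvariants. If $\{U_i\}$ is a Weiss cover of $U$, the sets $U_i^n$ cover $U^n$. Supports are compact, so the augmented alternating \v{C}ech complex is the filtered colimit of those for the finite subfamilies of $\{U_i^n\}$, each viewed as a cover of its union. These are bounded in the \v{C}ech direction, and their rows are exact by a partition of unity. So they are acyclic.

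Let $V\to V'$ be a quasi-isomorphism of free OPE algebras. The cone of $V/\bfC1\to V'/\bfC1$ is an acyclic complex of free $\bfC[T]$-modules. It is contractible, because $\bfC[T]$ has finite global dimension. Hence the map is a quasi-isomorphism on each piece \eqref{piece}, and so on $\FFact$. The converse holds because $V_\Delta$ is a natural retract of $\FFact(V)(B)$.
\end{proof}

Since $\VVert(\sF_V)=\tV$, Theorem \ref{equiv} and Lemma \ref{resolve} prove part (2) of Theorem \ref{main} and the equivalence in part (3). The following example completes part (3).

\begin{example}
Let $\mathcal{A}$ be either the smooth functions or the Gevrey functions of Beurling type and order $2$. Both form nuclear Fr\'echet spaces, have partitions of unity, and satisfy the kernel theorem \cite{Ko}. Hence
\[
\sF^{\mathcal{A}}(U)=\bigoplus_{k\geq0}\big(\mathcal{A}(U^k)'\big)_{\Sigma_k}
\]
is a factorization algebra, by the \v{C}ech argument above. Composition with $x\mapsto tx+y$ depends smoothly on $(t,y)$ in either topology, including at $t=0$. By Taylor's formula both algebras are scaling, and their local operators are the distributions supported at the origin. The map from the smooth version to the Gevrey version is thus an isomorphism on $\VVert$. It is not a quasi-isomorphism, since both lie in degree zero and there are compactly supported ultradistributions of infinite order.
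\end{example}

\section{Application: conformal field theories and the Virasoro}

In this section we verify Definition \ref{defope} in examples, and then prove part (4) of Theorem \ref{main}.

\subsection{Examples: chiral and full theories}

A multivalued holomorphic function on $\Conf_n(\bfC)$ is of {\em Nilsson class} if its branches span a finite-dimensional space and have moderate growth. We use moderate growth in the following form. After pullback along a bounded continuous semialgebraic map from a simply connected set, each branch is $O(\rho^{-K})$ for some $K$. Solutions of flat connections with regular singularities have this property \cite{De}.

Given a cluster, let $x(t)$ be obtained from $x$ by replacing $x_i$ with $x_s+t(x_i-x_s)$ for $i\in S$.

\begin{prop}\label{criterion}
Let $\mu$ be a product on $V$, with $D$ semisimple. Suppose that for each matrix element $\omega$, each cluster and each fixed $x$, the series $\sum_\Delta\omega(\pi_\sigma^\Delta A)$ at $x(t)$ is an asymptotic expansion of $\omega(A)$ as $t\to0$. Suppose also that each $\omega(A)$ is a finite sum of functions of one of these forms:
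\begin{itemize}
\item[(i)] a polynomial times $\prod_{i<j}|x_i-x_j|^{\alpha_{ij}}$;
\item[(ii)] for $d=2$, a product $f\bar g$ on the universal cover, with $f$ and $g$ of Nilsson class.
\end{itemize}
Then $V$ is an OPE algebra.
\end{prop}

\begin{proof}
These functions are tempered. Let $x$ range over the part of $\{q_\sigma=1/4\}$ in a large ball. We claim that, for $0<t\leq1$, the value of $\omega(A)$ at $x(t)$ is a sum of boundedly many terms $t^\alpha(\log t)^jh(t)$, with $h$ holomorphic and $O(\rho(x)^{-K})$ on $|t|\leq2$.

In case (i), distances within $S$ are multiplied by $t$. For $i\in S$ and $j\notin S$ we have $|x_i(t)-x_j|^2=|x_s-x_j|^2(1-t\zeta)(1-t\bar\zeta)$ with $|\zeta|\leq1/4$. The claim follows.

In case (ii), cut the range of $x$ into finitely many contractible semialgebraic cells. For complex $0<|t|\leq2$ we have $\rho(x(t))\geq|t|\rho(x)/4$. Over a cell, the monodromy in $t$ acts on a basis ${\bf f}$ of the span of the branches of $f$ by a constant matrix $e^{2\pi i\Lambda}$. So $t^{-\Lambda}{\bf f}(x(t))$ is single valued. By moderate growth on two half disks, it is $O((|t|\rho(x))^{-K})$ for an integer $K$. Multiplying by $t^K$ makes it holomorphic at $0$, with the required bound. The same applies to $g$, and conjugating for real $t$ proves the claim.

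The weight $\Delta$ term of the OPE is proportional to $t^{\Delta-e}$, where $e=\sum_{i\in S}|a_i|$. By uniqueness of asymptotic expansions, the logarithms cancel and the OPE is a regrouping of the Taylor series of the terms above. Cauchy's estimates bound its remainder by $O(t^{N-e}\rho(x)^{-K})$. Every configuration with $q_\sigma\leq1/4$ is such an $x(t)$, with $t=4q_\sigma$ and $\rho(x)\geq\rho(x(t))/2$. This gives the estimate in Definition \ref{defope}.
\end{proof}

\begin{example}
Let $V\neq0$ be a ${\bf Z}$-graded vertex algebra of countable dimension, with grading bounded below. Let $T_z$ be its translation operator and $T_{\bar z}=0$. Let $\mu(A)$ be the rational continuation of $Y(a_1,z_1)\cdots Y(a_n,z_n)1$. Associativity of these functions \cite[Section 4.5]{FBZ}, \cite{Br2} and case (i) make $V$ an OPE algebra.
\end{example}

\begin{example}
In any dimension, let $V=\Sym(\bfC[T]\varphi)$ with $|\varphi|=\Delta>0$. Define $\mu$ by Wick's formula with propagator $|x-y|^{-2\Delta}$. The OPE of a cluster is obtained by Taylor expanding its uncontracted fields and its contractions with the other points. So case (i) applies. This is the generalized free field.
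\end{example}

\begin{example}
Let $W$ be a simple, $C_2$-cofinite, nonnegatively graded vertex operator algebra with $W_0=\bfC1$. Assume that its ${\bf N}$-gradable weak modules are semisimple, and that no irreducible module other than $W$ has a nonzero vector of weight zero. Huang and Kong \cite{HK} make $\bigoplus_MM\otimes M'$, summed over irreducible modules, a full field algebra. Its correlation maps form a product whose OPEs converge absolutely when $q_\sigma<1$. They are finite sums of products of a chiral and an antichiral correlation function of intertwining operators. The chiral functions solve holonomic systems with regular singularities \cite{Hu,NT}, so case (ii) applies. This covers the diagonal unitary minimal models, including the Ising model, and the diagonal WZW models at positive integer level.
\end{example}

\subsection{Recovering the Virasoro}

The complex $\sVir_c(U)$ of \cite{W} is $\bigoplus_k\big(\Omega_c^{0,*}(U^k,(TU)^{\boxtimes k})[k]\big)_{\Sigma_k}$, with the twisted Chevalley--Eilenberg differential. It lies in degrees $\leq0$, and its degree zero part is $\bigoplus_kC_c^\infty(U^k)_{\Sigma_k}$. We fix signs so that, for a vector field $u\partial_z$ and forms $f_j{\rm d}\bar z\,\partial_z$,
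\begin{equation}\label{ce}
{\rm d}(u\cdot f_2\cdots f_k)=\partial_{\bar z}u\cdot f_2\cdots f_k+\sum_jf_2\cdots\Big(u\,\partial_zf_j-f_j\,\partial_zu+\frac{c}{12\pi}\int\partial_z^3u\,f_j\Big)\cdots f_k .
\end{equation}
Integrals use Lebesgue measure, so this is the cocycle of \cite{W} with ${\rm d}^2z=2\,{\rm d}x\,{\rm d}y$.

\begin{theorem}\label{vir}
For $V={\bf Vir}_c$ there are equivariant quasi-isomorphisms of prefactorization algebras
\[
\sVir_c\xrightarrow{\;\Theta\;}\FFact(V)\longleftarrow\sF_V .
\]
\end{theorem}

We first compute the states of a polynomial algebra.

\begin{lemma}\label{comm}
Let $M$ be a complex with operators $D,T$ and weight spaces as in Section \ref{secstates}, all weights being positive. The states of $\Sym(M)$ concentrated in polynomial degree $k$ form the complex
\[
\Hom_{\bfC[T]^{\otimes k}}\big(M^{\otimes k},C^\infty(U^k)\big)^{\Sigma_k}.
\]
\end{lemma}

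\begin{proof}
Such a map defines a functional, where composite operators are evaluated by restricting to diagonals. It is a state by Taylor's formula.

Conversely, let $\omega$ be a state and $u\in M^{\otimes k}$. Define $f_u$ on all of $U^k$ by multiplying the factors placed at equal points and applying $\omega$. We show that $f_u(x)\to f_u(y)$ for each sequence $x\to y$, by induction on the number $m$ of distinct points of $x$. Passing to a subsequence, we may fix the pattern of coincidences in $x$. If no new collision occurs at $y$, the claim is clear. Otherwise, by \eqref{pigeon}, we may assume that some cluster of the $m$ points has $q_\sigma\leq\rho^{1/m}\to0$. Let $x'$ be obtained by moving this cluster to its base point. Then $x'\to y$, and the OPE gives a finite expansion
\[
f_u(x)=\sum_\alpha\frac{(x-x')^\alpha}{\alpha!}f_{T^\alpha u}(x')+o(1).
\]
By induction the right side tends to $f_u(y)$. So every $f_u$ is continuous. Off the diagonals we have $\partial f_u=f_{Tu}$. Integrating along generic segments and using continuity extends this identity to $U^k$. Hence $f_u$ is smooth.
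\end{proof}

\begin{proof}[Proof of Theorem \ref{vir}]
{\bf The right arrow.} Let $L=L_{-2}1$, and filter $V$ by the number of Virasoro modes. The operators $T$ and $\mu$ do not raise this PBW degree. The associated graded is the commutative algebra $W=\Sym(\bfC[T_z]L)$. Filter $\tV$ by placing $Z$ in PBW degree zero, so that its associated graded is $\widetilde W$.

Let $\sS^{\leq k}$ be the space of functionals satisfying the conditions for a state on monomials of total PBW degree at most $k$. Lemmas \ref{growth} and \ref{base} hold for these, with the same proofs. Choose generators of $\tV$ by lifting those of $\widetilde W$. The proof of Proposition \ref{extend} extends a state to a word in the generators using only shorter monomials of no greater PBW degree. Applying it to the words of degree $k$, in order of length, shows that $\sS_{\tV}^{\leq k}(U)\to\sS_{\tV}^{\leq k-1}(U)$ is surjective. Its kernel is the complex of states of $\widetilde W$ of polynomial degree $k$.

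Let $M$ be the resolution $\bfC[T]L'\to\bfC[T]L$ of $\bfC[T_z]L$, where ${\rm d}L'=T_{\bar z}L$, and put $W'=\Sym(M)$. This is free, as in Lemma \ref{resolve}. The maps $\widetilde W\leftarrow\widetilde{W'}\to W'$ are quasi-isomorphisms of free OPE algebras that preserve polynomial degree. By Theorem \ref{equiv} and Lemma \ref{comm}, our kernel is quasi-isomorphic to the Dolbeault complex $\Omega^{0,*}(U^k)^{\Sigma_k}$. Since $U^k$ is Stein, its cohomology is $\sO(U^k)^{\Sigma_k}$, in degree zero.

By induction, $\sS_{\tV}^{\leq k}(U)$ has cohomology only in degree zero. That cohomology is $\sS_V^{\leq k}(U)$, because $\tV$ is a filtered resolution of $V$ in nonpositive degrees. We obtain exact sequences
\begin{equation}\label{pbw}
0\to\sO(U^k)^{\Sigma_k}\to\sS_V^{\leq k}(U)\to\sS_V^{\leq k-1}(U)\to0 .
\end{equation}
Dualizing and taking the union over $k$ shows that $\sF_V\to\FFact(V)$ is a quasi-isomorphism.

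\smallskip\noindent{\bf The left arrow.} For a state $\omega$ of $V$, the function $t_k=\omega(L(z_1)\cdots L(z_k))$ is holomorphic on $\Conf_k(U)$. By the OPE, its polar part along $z_1=z_j$ is
\begin{equation}\label{polar}
\frac{c/2}{(z_1-z_j)^4}\,t_{k-2}(z_2,\ldots,\widehat{z_j},\ldots,z_k)+\Big(\frac2{(z_1-z_j)^2}+\frac1{z_1-z_j}\partial_{z_j}\Big)t_{k-1}(z_2,\ldots,z_k).
\end{equation}
So $\prod_{i<j}(z_i-z_j)^4\,t_k$ is holomorphic on $U^k$, and it depends continuously on $\omega$.

A meromorphic function $g$ with poles in $\{h=0\}$ has a principal value distribution ${\rm PV}(g)$, obtained by continuing $|h|^{2s}g$ analytically to $s=0$. It is independent of $h$ and linear over holomorphic functions. It commutes with holomorphic derivatives, changes of coordinates and external products \cite{HL,Bj}; see \cite{LZ} for its use in chiral theories. Define $\Theta$ to be zero in negative degrees, and put
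\[
\Theta(f)(\omega)=(-1/\pi)^k\,\langle{\rm PV}(t_k),f\rangle,\qquad f\in C_c^\infty(U^k).
\]
This is continuous and equivariant for complex affine maps. Testing on products of states shows that it respects factorization products.

Subtracting \eqref{polar} for all $j$ from $t_k$ leaves a function with no poles involving $z_1$. Its principal value is killed by $\partial_{\bar z_1}$. On the polar parts use
\[
\frac1\pi\,{\rm PV}\!\int\frac{\partial_{\bar z}u}{(z-w)^{m+1}}=-\frac{\partial_z^mu(w)}{m!},
\]
and integrate the term containing $\partial_{z_j}$ by parts. The result is that $\Theta$ kills the right side of \eqref{ce}. By continuity $\Theta$ is a chain map.

Finally, $\Theta$ sends symmetric powers up to $k$ into $\sS_V^{\leq k}(U)'$. By \eqref{pbw}, its $k$th graded piece is a nonzero multiple of the integration map $\Omega_c^{0,*}(U^k)[k]\to\sO(U^k)'$, on coinvariants. This is a quasi-isomorphism by Serre duality on the Stein manifold $U^k$ \cite{Se}.
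\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
On $\FFact({\bf Vir}_c)(B)$, the generator of rotations is $i$ times the generator of dilations, since this holds on monomials. The rotation eigenspaces used in \cite{CG1} are therefore our weight spaces, and the vertex operator defined there is $\mu(a(z)b(0))$. So Theorem \ref{vir} and Proposition \ref{axioms} identify the vertex algebra of $\sVir_c$ with ${\bf Vir}_c$, which is Williams's theorem.
\end{remark}

\end{document}
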